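# BOOLEAN ALGEBRAS WITH PREDESIGNED AUTOMORPHISM GROUP, WITHOUT FORCING

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine in ZFC the groups $G$ for which some atomic Boolean algebra with $\theta$ atoms and $\lambda$ elements has only the automorphisms pieced together from a closed, essentially free action of $G$. Every closed subgroup of $Sym(\theta)$ occurs if and only if $\theta^{\aleph_0}\le\lambda\le 2^\theta$. For limits of $\aleph_1$-directed systems, the exact lower bound is the pair-splitting number of $\theta$. This extends a theorem of Hyttinen and Shelah and removes the forcing from it whenever that is possible. It also shows that the least size of a Boolean algebra with exactly $\aleph_0$ automorphisms is $\mathfrak s_{pair}$.

&nbsp;

Answering a question of Roitman [Ro], Hyttinen and Shelah [HS] showed that consistently a Boolean algebra of size $\aleph_1$ has exactly $\aleph_\omega$ automorphisms. Their main theorem starts from $\kappa=\kappa^{<\kappa}$ and an inverse system of groups of size $\le\kappa$. The index set $I$ must be $\kappa^+$-directed, with least upper bounds of pairs and with at most $\kappa$ elements below each element. They force an atomic algebra $B$ with $\kappa+|I|$ atoms and $\kappa^++|I|$ elements, such that the limit $G^*$ embeds in $Aut(B)$ and $|Aut(B)|\le|B|\cdot|G^*|$. If all the groups are trivial, then $|Aut(B)|=\kappa+|I|$.

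We construct such algebras in ZFC, for a wider class of groups and under hypotheses that are also necessary, and we compute $Aut(B)$ exactly. One consequence is that when $\lambda^{\aleph_0}=\lambda$, every number of automorphisms $\ge\lambda$ attained by a structure of size $\lambda$ is attained by an atomic Boolean algebra of size $\lambda$.

The case of the trivial group has a longer history. There is a ZFC example of size $2^{\aleph_0}$ with exactly $\aleph_0$ automorphisms (see [LR]). Martin's Axiom excludes smaller examples [MM], but smaller examples are consistent ([vD], [Ro], [LR]). Corollary 3 gives the exact bound.

Several of our tools have earlier sources. The piecewise form of the automorphisms appears in Claims 1.3 and 1.4 of [HS]. Obtaining rigidity from ladders on disjoint stationary sets is Shelah's method (see [Sh] and its references). The pair-splitting number and its connection with finitely chromatic graphs, used in Claim 1.1, are in [HMM]. Infinite products of transpositions are used as in [MM], and Claim 1.3 adapts an argument of [DNT]. The new points are that one ladder system on $\omega_1$ can code a structure of any size, and that any pair-splitting family suffices for adding the atoms.

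Permutation groups, including $Aut(B)\le Sym(B)$, carry the topology of pointwise convergence. A *null sequence* is a sequence of permutations $\ne1$ such that each point is fixed by all but finitely many terms. We write $fin$ for the ideal generated by the atoms of $B$. We say that $B$ *realizes* $G$ if $G$ can be identified with a closed subgroup of $Aut(B)$ so that:

(R1) every $g\in G\setminus\{1\}$ moves some element below each nonzero element of $B/fin$;

(R2) for every $h\in Aut(B)$ there are disjoint $b_0,\dots,b_{n-1}\in B$, whose union has its complement in $fin$, and $g_0,\dots,g_{n-1}\in G$, such that $h$ agrees with $g_i$ below $b_i$.

Pieces cannot be avoided. If $a$ and $g(a)$ are disjoint, there is an automorphism $\sigma(g,a)$ which is $g$ below $a$, is $g^{-1}$ below $g(a)$, and is the identity elsewhere. Finitary permutations of the atoms also always extend to automorphisms.

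A set *splits* a two-element set if it contains exactly one of its elements. A family $\mathcal A\subseteq\mathcal P(\Theta)$ is *pair-splitting* if for every $\omega$-sequence of two-element subsets of $\Theta$, repetitions allowed, some $A\in\mathcal A$ splits infinitely many terms. For infinite $\theta$, let $\mathfrak s_{pair}(\theta)$ be the least size of such a family on $\theta$, and let $\mathfrak s_{pair}=\mathfrak s_{pair}(\omega)$. Then
$$\aleph_1\le\mathfrak s_{pair}(\theta)\le\theta^{\aleph_0}.$$
For the first inequality, given countably many sets, choose an $n$-th pair split by none of the first $n$ sets. For the second, use the family of all countable sets.

**Theorem 1.** *Let $\theta\le\lambda\le2^\theta$ be infinite cardinals. Call a group realizable if it is realized by an atomic Boolean algebra of size $\lambda$ with $\theta$ atoms. By a system we mean an inverse system of groups of size $\le\theta$ over a partial order of size $\le\theta$.*

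*(i) A group $G$ is realizable if and only if*

> *$(*)$ $G$ acts on a set $\Theta$ of size $\theta$ with an invariant pair-splitting family $\mathcal A$ of size $\le\lambda$, and the induced map $G\to Sym(\mathcal A)$ is injective with closed range.*

*(ii) The following are equivalent:*

- *(a) $\lambda\ge\mathfrak s_{pair}(\theta)$;*
- *(b) some group is realizable;*
- *(c) the limit of every $\aleph_1$-directed system is realizable;*
- *(d) every subgroup of $Sym(\theta)$ of size $\le\lambda$ is realizable.*

*(iii) The following are equivalent:*

- *(a) $\lambda\ge\theta^{\aleph_0}$;*
- *(b) every closed subgroup of $Sym(\theta)$ is realizable;*
- *(c) the limit of every system is realizable.*

*(iv) If $G$ is realizable, the algebra $B$ can be chosen so that $G$ is a retract of $Aut(B)$, with $|Aut(B)|=\lambda\cdot|G|$ if $G\ne1$ and $|Aut(B)|=\theta$ if $G=1$.*

The quotient $B/fin$ will come from the next theorem, which needs no cardinal arithmetic.

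**Theorem 2.** *Let $\lambda$ be uncountable. A group $G$ is realized by an atomless Boolean algebra $C$ of size $\lambda$ if and only if it is isomorphic to a closed subgroup of $Sym(\lambda)$ without null sequences. In that case $C$ can be chosen ccc, with $G$ a retract of $Aut(C)$, and with $|Aut(C)|=\lambda\cdot|G|$ if $G\ne1$.*

We shall use the following observation several times.

$(\dagger)$ If commuting involutions $\sigma_n$ form a null sequence in $Aut(B)$, then $\prod_n\sigma_n$ converges to an automorphism.

Indeed, the partial products are eventually constant at each element, and the limit is a homomorphism equal to its own inverse.

**Proof of Theorem 2.** Suppose that an atomless $C$ realizes $G$, and that $G\le Sym(C)$ has a null sequence. We choose distinct terms $k_n$ of this sequence and elements $a_n\ne0$, so that all the $a_n$ and $k_n(a_n)$ are disjoint and no finitely many of them have union $1$. If $u$ is the union obtained so far, take a new term $k_n$ fixing $u$. By (R1), some nonzero $a\le-u$ is disjoint from $k_n(a)$. Take $0<a_n<a$.

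Apply (R2) to $\prod_n\sigma(k_n,a_n)$. Some piece $b_i$ meets both $a_m$ and $a_n$ with $m\ne n$. Then (R1) gives $k_m=g_i=k_n$, a contradiction.

For the converse, let $G$ be closed in $Sym(\Omega_0)$ and without null sequences, where $|\Omega_0|\le\lambda$. We may assume that $G$ fixes a point of $\Omega_0$. Let $G$ act on $\Omega=\Omega_0\times\lambda$ through the first coordinate. This action is again closed and has no null sequences, and its set $\Phi$ of fixed points has size $\lambda$.

Label the orbits of $G$ on finite tuples by distinct elements of $\Phi$. Let $M$ be the structure on $\Omega$ with the following countably many relations: equality, a well-ordering of $\Phi$, and for each $n\ge1$ the relation "$b$ labels the orbit of $(a_1,\dots,a_n)$". An automorphism of $M$ fixes $\Phi$ pointwise, and hence preserves all these orbits. Since $G$ is closed, $Aut(M)=G$.

Put $V=\Omega\times\omega_1$, regarded as disjoint from $\omega_1$. For $x\subseteq V\cup\omega_1$, the $\alpha$-th *column* of $x$ is $x^\alpha=\{a:(a,\alpha)\in x\}$. Power sets carry the product topology. Let $\mathcal W$ consist of the following subsets of $\mathcal P(V)$:

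- the sets $\{x:|x^\alpha|\ge n\}$, for $\alpha<\omega_1$ and $n<\omega$;
- for each $k$-ary relation $Q$ of $M$ and distinct $\alpha_0,\dots,\alpha_{k-1}<\omega_1$, the set
$$W(Q,\bar\alpha)=\{x:\ |x^{\alpha_0}|\ge2\ \text{ or }\ Q\cap(x^{\alpha_0}\times\dots\times x^{\alpha_{k-1}})\ne\emptyset\}.$$

Then $|\mathcal W|=\aleph_1$ and $\mathcal P(V)\in\mathcal W$. Each $W\in\mathcal W$ is dense, open, $G$-invariant and closed under supersets, and it depends on only finitely many columns. For $x\subseteq V\cup\omega_1$ we write $x\in W$ to mean $x\cap V\in W$.

Let $Z$ be the set of countable non-limit ordinals, and let
$$Z_n=\{0\}\cup\{\omega\beta+k:\beta<\omega_1,\ 1\le k\le n\}.$$
For each countable limit ordinal $\delta$ choose $W_\delta\in\mathcal W$, and a cofinal set $L_\delta\subseteq Z\cap\delta$ of order type $\omega$ which meets every $Z_n$ in a finite set, so that:

(L) for all $W\in\mathcal W$ and disjoint finite $s,t\subseteq Z$, stationarily many $\delta$ satisfy $W_\delta=W$, $s\subseteq L_\delta$ and $t\cap L_\delta=\emptyset$.

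To arrange (L), assign disjoint stationary sets to the $\aleph_1$ triples $(W,s,t)$, and make finite changes to the sets $L_\delta$.

Let $Y$ be the set of all $x\subseteq V\cup\omega_1$ such that $x\cap L_\delta=\emptyset$ for every limit $\delta\in x$. It is compact, closed under subsets and without isolated points. The set $Y_0$ of its finite members is dense. For finite $s,t$ put
$$[s,t]=\{x\in Y:s\subseteq x,\ t\cap x=\emptyset\},\qquad [v]=\{x\in Y:v\in x\}.$$
If $[s,t]\ne\emptyset$, then $s\in[s,t]$. Every clopen set has a finite *support*, that is, a finite set of coordinates on which membership depends.

Let $C$ be the algebra of those clopen $c\subseteq Y$ such that for all limit $\delta$ and all $x\in Y$,
$$x\notin W_\delta\quad\Longrightarrow\quad(x\in c\iff x\setminus\{\delta\}\in c).$$
It contains $[v]$ for all $v\in V\cup Z$. It also contains $\{x\in[\delta]:x\cap V\in U\}$ whenever $U\subseteq W_\delta$ is clopen in $\mathcal P(V)$. Thus $|C|=\lambda$. The group $G$ acts on $Y$ and on $C$, fixing the coordinates in $\omega_1$.

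**2.1 Claim.** *$C$ is dense in the algebra $Clop(Y)$ of clopen sets. For each limit $\delta$, the set $\bigcup_{\zeta\in L_\delta}[\zeta]$ is a dense subset of $Y\setminus[\delta]$.*

**Proof.** Let $[s,t]\ne\emptyset$. Distinct sets $L_\delta$ have finite intersection. So if $\delta\notin s$, then $s\cup\{\zeta\}\in[s,t]$ for all but finitely many $\zeta\in L_\delta$. This proves the second assertion.

It also lets us shrink $[s,t]$ so that $t$ contains no limit ordinal: replace the requirement $\delta\notin x$ by a suitable requirement $\zeta\in x$. Now choose a nonempty clopen $U\subseteq\mathcal P(V)$ which is contained in $W_\delta$ for all limit $\delta\in s$, and whose members contain $s\cap V$ and miss $t$. Then $\{x\in[s,t]:x\cap V\in U\}$ is a nonempty member of $C$. ∎ Claim 2.1.

In particular $C$ is atomless. Fix $h\in Aut(C)$.

**2.2 Claim.** *$h([\xi])=[\xi]$ for all $\xi\in Z$.*

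**Proof.** By symmetry between $h$ and $h^{-1}$, it suffices to show that $b=h([\xi])\setminus[\xi]$ is empty. Suppose $\emptyset\ne[s,t]\subseteq b$. Then $\xi\notin s$. By (L), for large regular $\chi$ there is a countable $N\prec H(\chi)$, containing $Y,C,h,\xi,s,t$ and the sequence of the sets $L_\gamma$, such that $\delta=N\cap\omega_1$ satisfies
$$W_\delta=\mathcal P(V),\qquad\xi\in L_\delta,\qquad L_\delta\cap s=\emptyset.$$
Then $[\delta]\in C$. Put $d=h^{-1}(b\cap[\delta])$, so that $d\subseteq[\xi]$.

We first find a clopen $e\in N$ which meets the same clopen sets $u\in N$ as $d$ does. It is enough to do this for each of finitely many nonempty sets $[s',t']$ with union $d$. We have $\xi\in s'$, and therefore $\delta\notin s'$. The set
$$t''=N\cap\Big(t'\cup\bigcup\{L_\gamma:\gamma\in s'\text{ limit},\ \gamma>\delta\}\Big)$$
is finite. So $[s'\cap N,t'']$ belongs to $N$, and it contains $[s',t']$. Suppose $x\in u\cap[s'\cap N,t'']$, with $u\in N$ clopen. By the choice of $t''$, and since $\delta\notin s'$, the set $(x\cap N)\cup s'$ belongs to $Y$ and to $[s',t']$. It agrees with $x$ on $N$, which includes a support of $u$, so it also belongs to $u$. This gives $e$.

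The set $T=\{\zeta\in Z:h^{-1}([\zeta])\cap e=\emptyset\}$ belongs to $N$. For $\zeta\in Z\cap\delta$,
$$\zeta\in T\iff[\zeta]\cap b\cap[\delta]=\emptyset.$$
Hence $L_\delta\subseteq T$. Take $\beta<\delta$ above all ordinals in $s\cup t$. If $\zeta\in Z\setminus L_\delta$ and $\beta<\zeta<\delta$, then the point $s\cup\{\zeta,\delta\}$ shows that $\zeta\notin T$. So $\delta$ is the supremum of the first $\omega$ elements of $T$ above $\beta$. This puts $\delta$ in $N$, a contradiction. ∎ Claim 2.2.

**2.3 Claim.** *There is a homeomorphism $f$ of $Y$ with $h(c)=f[c]$ for all $c\in C$. For all $x\in Y$ and $W\in\mathcal W$, it satisfies $f(x)\cap\omega_1=x\cap\omega_1$ and $f(x)\in W\iff x\in W$.*

**Proof.** By Claim 2.1, $h$ extends to an automorphism $\bar h$ of the completion of $Clop(Y)$, and in this completion $-[\delta]=\bigvee_{\zeta\in L_\delta}[\zeta]$. By Claim 2.2, $\bar h$ fixes every $[\delta]$. These sets together with $C$ generate $Clop(Y)$. So $\bar h$ restricts to an automorphism of $Clop(Y)$, and Stone duality gives $f$, with $f(x)\cap\omega_1=x\cap\omega_1$.

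Let $U\subseteq W$ be clopen in $\mathcal P(V)$, and let $u=\{x\in Y:x\cap V\in U\}$. Suppose $y\in h(u)$ and $y\notin W$. Choose $[s,t]$ with $y\in[s,t]\subseteq h(u)$. Since $s\subseteq y$, we have $s\notin W$. By (L), there is a limit $\delta\notin s\cup t$ with $W_\delta=W$ and $L_\delta\cap s=\emptyset$. Since $u\cap[\delta]\in C$, also $h(u)\cap[\delta]\in C$. But this set contains $s\cup\{\delta\}$ and not $s$, contrary to the definition of $C$.

So $x\in W$ implies $f(x)\in W$. The same argument applies to $f^{-1}$. ∎ Claim 2.3.

We write $p+v$ for $p\cup\{v\}$.

**2.4 Claim.** *For each $p\in Y_0$ there is $g_p\in G$ such that $f(p)=g_p(p)$ and, for each $a\in\Omega$,*
$$f(p+(a,\alpha))=f(p)+(g_p(a),\alpha)\quad\text{for all but countably many }\alpha.\tag{1}$$

**Proof.** By Claim 2.3, $f$ preserves the sizes of finite columns, and $f(p)$ is finite. Fix a finite support of the clopen neighbourhood $\{x:f(p)\subseteq f(x)\}$ of $p$. Call $\alpha$ *free* if $\Omega\times\{\alpha\}$ misses both $p$ and this support. If $q$ is obtained from $p$ by adding one point to each of finitely many free columns, then $f(q)\supseteq f(p)$. So $f(q)$ is obtained from $f(p)$ by adding one point to each of the same columns. In particular, for free $\alpha$ we can write
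$$f(p+(a,\alpha))=f(p)+(\varphi(a,\alpha),\alpha).$$

Let $Q$ be a $k$-ary relation of $M$, let $a_0,\dots,a_{k-1}\in\Omega$, and let $E_0,\dots,E_{k-1}$ be uncountable sets of free ordinals. We show that there are $\alpha_i\in E_i$ with
$$(a_i)_{i<k}\in Q\iff(\varphi(a_i,\alpha_i))_{i<k}\in Q.\tag{2}$$
For $\alpha\in E_i$, let $F_i(\alpha)$ consist of $\alpha$ and the indices of the columns meeting a finite support of $\{x:(\varphi(a_i,\alpha),\alpha)\in f(x)\}$. Shrink the sets $E_i$ so that each family $(F_i(\alpha))_{\alpha\in E_i}$ is an uncountable $\Delta$-system and each $E_i$ misses all $k$ roots. We can then choose $\alpha_i\in E_i$ successively so that $\alpha_j\notin F_i(\alpha_i)$ whenever $i\ne j$.

Put $q=p\cup\{(a_i,\alpha_i):i<k\}$. It agrees with $p+(a_i,\alpha_i)$ on the $i$-th support, so $f(q)^{\alpha_i}=\{\varphi(a_i,\alpha_i)\}$. Since $f$ preserves $W(Q,\bar\alpha)$, (2) follows.

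If $\varphi(a,\cdot)$ were not constant on a cocountable set, it would take disjoint sets of values on two uncountable sets $E_0,E_1$. This contradicts (2) for equality with $a_0=a_1=a$. Let $g_p(a)$ be the constant value. Then (1) holds, and by (2), $g_p$ preserves the relations of $M$ and their complements. The same construction for $f^{-1}$ and $f(p)$ yields an inverse of $g_p$. So $g_p\in Aut(M)=G$.

Finally let $(a,\beta)\in p$, and take a free $\alpha$ satisfying (1). Then $p+(a,\alpha)$ lies in $W(=,(\alpha,\beta))$, and hence so does its image under $f$. This says that $(g_p(a),\beta)\in f(p)$. Comparing the sizes of the columns gives $f(p)=g_p(p)$. ∎ Claim 2.4.

**2.5 Claim.** *There is a finite $F\subseteq V\cup\omega_1$ such that $f(x)=g_{x\cap F}(x)$ for all $x\in Y$, and each set $\{x\in Y:g_{x\cap F}=g\}$ belongs to $C$.*

**Proof.** Put $c_{b,\alpha}=h^{-1}([(b,\alpha)])\in C$. By (1), for $p\in Y_0$ and $a,b\in\Omega$, all but countably many $\alpha$ satisfy
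$$g_p(a)=b\iff p+(a,\alpha)\in c_{b,\alpha}.\tag{3}$$
Fix $b$. Choose an uncountable $E\subseteq\omega_1$ such that finite supports of the sets $c_{b,\alpha}$, $\alpha\in E$, form a $\Delta$-system, with root $D_b$. If $p,q\in Y_0$ agree on $D_b$, then they agree on all but finitely many of these supports. By (3), $g_p^{-1}(b)=g_q^{-1}(b)$.

Let $F$ be the set of all $v\in V\cup\omega_1$ such that $g_p\ne g_{p\setminus\{v\}}$ for some $p\in Y_0$. Suppose $v_n$, $n<\omega$, are distinct members of $F$, with witnesses $p_n$. Then
$$k_n=g_{p_n}\,g^{-1}_{p_n\setminus\{v_n\}}\ne1,$$
and $k_n(b)=b$ whenever $v_n\notin D_b$. This is a null sequence, contrary to assumption. So $F$ is finite.

Removing the points of $p\setminus F$ one at a time gives $g_p=g_{p\cap F}$. So the continuous maps $f$ and $x\mapsto g_{x\cap F}(x)$ agree on $Y_0$, and hence on $Y$.

For the last assertion, let $x\notin W_\delta$ and $p=x\cap F$. Then $p\notin W_\delta$, and so $p+(a,\alpha)\notin W_\delta$ for all but finitely many $\alpha$. For these $\alpha$, removing $\delta$ from $p+(a,\alpha)$ does not affect membership in $c_{b,\alpha}$. By (3), $g_p=g_{p\setminus\{\delta\}}$, as required. ∎ Claim 2.5.

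This proves (R2). For (R1), let $g(a)\ne a$ and $\emptyset\ne c\in C$. Take $\alpha$ such that $\Omega\times\{\alpha\}$ misses a support of $c$. Then
$$c'=(c\cap[(a,\alpha)])\setminus[(g(a),\alpha)]$$
is nonempty and disjoint from $g(c')$. The $\lambda$ elements $c''\le c'$ also give $\lambda$ distinct automorphisms $\sigma(g,c'')$. With (R2), this shows that $|Aut(C)|=\lambda\cdot|G|$ if $G\ne1$.

Suppose $h$ is in the closure of $G$. Since $G$ is closed in $Sym(V)$, $h$ permutes the sets $[v]$, $v\in V$, as some $g\in G$ does. By Claim 2.3, $h=g$. So $G$ is closed in $Aut(C)$.

Each $f$ fixes the point $\emptyset\in Y$. By (R1), $g_\emptyset$ is the only element of $G$ agreeing with $f$ near this point. Hence $h\mapsto g_\emptyset$ is a homomorphism, and it retracts $Aut(C)$ onto $G$.

Finally, $Y=\mathcal P(V)\times R$, where $R=\{x\in Y:x\subseteq\omega_1\}$. Products of separable spaces are ccc, so the next claim completes the proof. Here and below we use the Hewitt–Marczewski–Pondiczery theorem: a product of at most $2^\theta$ spaces of density $\le\theta$ has density $\le\theta$.

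**2.6 Claim.** *$R$ is separable.*

**Proof.** Let $\mathcal D$ be countable and dense in $\mathcal P(\omega_1)$. For $D\in\mathcal D$ and $n<\omega$ put
$$r(D,n)=(D\cap Z_n)\cup\{\delta\in D\setminus Z:L_\delta\cap D\cap Z_n=\emptyset\}\in R.$$
Suppose $[s,t]$ meets $R$. Choose $n$ with $s\cap Z\subseteq Z_n$. Then choose $D\in\mathcal D$ containing $s$ and missing the finite set $t\cup\bigcup_{\delta\in s\setminus Z}(L_\delta\cap Z_n)$. We get $r(D,n)\in[s,t]$. ∎ Claim 2.6.

∎ Theorem 2.

**Proof of Theorem 1.** Suppose that an atomic $B$ realizes $G$. View $B$ as an algebra of subsets of its set $\Theta$ of atoms. To see that $\mathcal A=B$ witnesses $(*)$, we need only show that $B$ is pair-splitting.

If it is not, take a sequence of pairs of which each $b\in B$ splits only finitely many. Since $B$ contains the singletons, we may pass to a disjoint subsequence. By $(\dagger)$, the product $h$ of the corresponding transpositions is an automorphism. It acts trivially on $B/fin$. So by (R1), every infinite piece $b_i$ in (R2) has $g_i=1$. But then $h$ moves only finitely many atoms, a contradiction.

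Conversely, assume $(*)$. Then $\lambda$ is uncountable, and we may assume $\emptyset\in\mathcal A$. Moreover,
$$G\text{ has no null sequence in }Sym(\mathcal A).\tag{4}$$
Indeed, given $g_n\ne1$, choose $x_n\in\Theta$ moved by $g_n$. A set splitting infinitely many of the pairs $\{x_n,g_n(x_n)\}$ is moved by infinitely many $g_n$.

Carry out the construction of Theorem 2 with $\Omega_0=\mathcal A$. Then $V=\mathcal A\times\Lambda$, where $G$ acts trivially on $\Lambda=\lambda\times\omega_1$.

**1.1 Claim.** *There is a dense $G$-invariant set $X\subseteq Y$ of size $\theta$ on which the family $\{[v]\cap X:v\in V\}$ is pair-splitting.*

**Proof.** Put $J=\theta\times[\omega]^2$. Take pair-splitting families $\mathcal S$ on $\theta\times\omega$ and $\mathcal T$ on $J\times2^{<\omega}$, both of size $\le\lambda$. For $S\in\mathcal S$ let
$$\partial S=\{(\xi,\{m,n\})\in J:S\text{ splits }\{(\xi,m),(\xi,n)\}\}.$$
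Every sequence in $J$ has infinitely many terms in some $\partial S$. On the other hand, by the pigeonhole principle, finitely many sets $\partial S$ never cover $\{\xi\}\times[\omega]^2$.

List $\mathcal S\times\mathcal S\times\mathcal T$ as $(S_\ell,S'_\ell,T_\ell)$, $\ell\in\Lambda$, with repetitions allowed, and put $E_\ell=\partial S_\ell\cup\partial S'_\ell$. By Claim 2.6 and $\lambda\le2^\theta$, the space $\mathcal P(2^{<\omega}\times\Lambda)\times R$ has a dense subset $\{(w_\xi,r_\xi):\xi<\theta\}$. Write $\xi(j)$ for the first coordinate of $j\in J$. Define $P_\ell\subseteq J\times2^{<\omega}$ by
$$(j,u)\in P_\ell\iff\begin{cases}(j,u)\in T_\ell&\text{if }j\in E_\ell,\\ (u,\ell)\in w_{\xi(j)}&\text{if }j\notin E_\ell.\end{cases}$$

The sets $P_\ell$ form a pair-splitting family. Given pairs $\{(j_n,u_n),(j'_n,u'_n)\}$, pass to a subsequence on which all $j_n$ lie in one $\partial S$ and all $j'_n$ lie in one $\partial S'$. Choose $T\in\mathcal T$ splitting infinitely many of the remaining pairs. If $\ell$ is an index of $(S,S',T)$, then $P_\ell$ splits these too.

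For $A\in\mathcal A$ and $\bar x\in\Theta^{<\omega}$, let $\chi_A(\bar x)\in2^{<\omega}$ be the sequence of truth values of the statements $x_i\in A$. Define $e:J\times\Theta^{<\omega}\to Y$ by
$$e(j,\bar x)=\{(A,\ell)\in V:(j,\chi_A(\bar x))\in P_\ell\}\cup r_{\xi(j)},$$
and let $X$ be its range. Since $e(j,g\bar x)=g(e(j,\bar x))$, the set $X$ is invariant.

For density, prescribe truth values at finitely many distinct coordinates $(A_i,\ell_i)$, and a nonempty open $O\subseteq R$. Choose $\bar x$ so that distinct sets $A_i$ have distinct $\chi_{A_i}(\bar x)$. The pairs $(\chi_{A_i}(\bar x),\ell_i)$ are then distinct. Choose $\xi$ so that $w_\xi$ takes the prescribed values at these pairs and $r_\xi\in O$. Choose $j\in\{\xi\}\times[\omega]^2$ outside all $E_{\ell_i}$. Then $e(j,\bar x)$ is as required.

Now suppose $(j_n,\bar x_n)\ne(j'_n,\bar x'_n)$ for all $n<\omega$. There is $A\in\mathcal A$ such that
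$$(j_n,\chi_A(\bar x_n))\ne(j'_n,\chi_A(\bar x'_n))$$
for infinitely many $n$. If the first coordinates or the lengths differ infinitely often, any $A$ will do. Otherwise apply pair-splitting to entries at which $\bar x_n$ and $\bar x'_n$ differ. Some $P_\ell$ splits infinitely many of the displayed pairs. So for infinitely many $n$, exactly one of $e(j_n,\bar x_n)$ and $e(j'_n,\bar x'_n)$ lies in $[(A,\ell)]$.

This gives pair-splitting on $X$. Applied to constant sequences, it shows that $e$ is injective, so $|X|=\theta$. ∎ Claim 1.1.

Let $B$ consist of the subsets of $X$ which differ by a finite set from some $c\cap X$ with $c\in C$. Every nonempty open set meets $X$ in an infinite set, so $B/fin\cong C$. Thus $B$ is atomic, with $\theta$ atoms and $\lambda$ elements, and the action of $G$ satisfies (R1).

**1.2 Claim.** *$Aut(B)\cong FSym(X)\rtimes Aut(C)$, where $FSym(X)$ is the group of finitary permutations of $X$. Moreover, $B$ realizes $G$.*

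**Proof.** By Claim 2.5, the homeomorphism belonging to an automorphism of $C$ maps $X$ onto $X$, and so induces an automorphism of $B$. This gives a section of the natural homomorphism $Aut(B)\to Aut(C)$.

The kernel contains $FSym(X)$. If $k\in Aut(B)$ moves infinitely many points $x_n$, then by Claim 1.1 some $b\in B$ splits infinitely many of the pairs $\{x_n,k(x_n)\}$. Then $b\mathbin\triangle k^{-1}(b)$ is infinite, so $k$ is not in the kernel. This gives the semidirect product, and (R2) follows from Claim 2.5.

An automorphism in the closure of $G$ agrees with some $g\in G$ on all the sets $[v]\cap X$, $v\in V$. These sets separate the points of $X$, so it equals $g$. Hence $G$ is closed. ∎ Claim 1.2.

This proves (i), and together with Theorem 2 it proves (iv).

For (ii) and (iii) we make two observations. First, let $G$ be closed in $Sym(\Theta)$, and let $\mathcal A$ be an invariant family containing the singletons. Then the action on $\mathcal A$ is faithful and closed. Indeed, a permutation in the closure acts on the singletons as some $g\in G$ does, and it preserves inclusion in both directions, so it equals $g$.

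Second, let $G^*$ be the limit of a system $(G_t)_{t\in I}$, and let $\Theta$ be the disjoint union of $\theta$ and the groups $G_t$. Let $g\in G^*$ fix $\theta$ pointwise and act on $G_t$ by left multiplication by $g(t)$. This identifies $G^*$ with a closed subgroup of $Sym(\Theta)$, and $|\Theta|=\theta$.

In (ii), each of (c) and (d) implies (b), and (b) implies (a) by (i). Assume (a).

For (c), take a pair-splitting family $\mathcal A_0$ of size $\le\lambda$ on the set $\Theta$ just defined. Put $\Theta_t=\theta\cup\bigcup_{s\le t}G_s$. Let $\mathcal A$ consist of the singletons and the sets $g(A\cap\Theta_t)$, for $g\in G^*$, $A\in\mathcal A_0$ and $t\in I$. Such a set is determined by $A$, $t$ and $g(t)$, so $|\mathcal A|\le\lambda$. Every countable subset of $\Theta$ lies in some $\Theta_t$, so $\mathcal A$ is pair-splitting. Thus $(*)$ holds.

For (d), let $G$ act on $\theta\times\theta$ through the first coordinate. Let $\mathcal A$ consist of all translates of the diagonal and of the members of a pair-splitting family of size $\le\lambda$. The diagonal has trivial stabilizer. So $G$ embeds in $Sym(\mathcal A)$ as a discrete, and hence closed, subgroup.

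In (iii), (a) implies (b) by taking for $\mathcal A$ the family of all countable subsets of $\theta$. Also (b) implies (c) by the second observation. For the remaining implication, let $S=Alt(\theta)$ be the simple group of even finitary permutations of $\theta$. Then $S^\omega$ is the limit of the system $(S^n)_{n<\omega}$. Write $S_n$ for its $n$-th factor.

**1.3 Claim.** *A subgroup $H\le S^\omega$ of index $<\theta^{\aleph_0}$ contains all but finitely many $S_n$.*

**Proof.** We first show that a subgroup $K\le S$ of index $\rho<\theta$ equals $S$. If $(a\,b\,c)$ and $(a\,b\,d)$ lie in the same left coset and $c\ne d$, then $K$ contains a 3-cycle on $\{b,c,d\}$. There is an infinite $D\subseteq\theta\setminus\{0,1\}$ of size $>\rho$ such that all $(0\,1\,c)$, $c\in D$, lie in one coset. So $Alt(D)\le K$. For each $b\notin D$, the pigeonhole principle likewise gives a 3-cycle in $K$ on $\{b,c,d\}$ with $c,d\in D$. These 3-cycles and $Alt(D)$ generate $S$.

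Next, $S^\omega$ also has no proper subgroup of index $<\theta$. Every element of $S$ is a product of two elements of $S$ of order $\le2$: write it as a product of two finitary permutations of order $\le 2$, and if both are odd, multiply both by a new disjoint transposition. An involution in $S$ with $2m$ transpositions is the image of $(0\,1)(2\,3)$ under an endomorphism of $S$, obtained from the action on $\theta\times m$ and a suitable bijection $\theta\times m\to\theta$. Working coordinatewise, we see that $S^\omega$ is generated by homomorphic images of $S$. By the first paragraph, a subgroup of index $<\theta$ contains all of these.

Suppose now that $\{n:S_n\not\le H\}$ is infinite, and partition it into infinite sets $E_k$, $k<\omega$. If $H$ projected onto a proper subgroup of each $S^{E_k}$, its index would be at least $\theta^{\aleph_0}$. So $H$ projects onto some $S^{E_k}$, and then $K=H\cap S^{E_k}$ is normal in $S^{E_k}$. It is nontrivial, because $|S^{E_k}|=\theta^{\aleph_0}$.

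Take $x\in K$ and $n\in E_k$ with $x(n)\ne1$. The commutators of $x$ with elements of $S_n$ show that $K\cap S_n\ne1$. By simplicity $S_n\le H$, a contradiction. ∎ Claim 1.3.

If $\lambda<\theta^{\aleph_0}$ and $S^\omega$ satisfied $(*)$, then the stabilizer of each $A\in\mathcal A$ would have index $\le\lambda$. By Claim 1.3, any elements $g_n\in S_n\setminus\{1\}$ would form a null sequence, contrary to (4). So (c) implies (a). ∎ Theorem 1.

An atomic algebra is *almost rigid* if every automorphism moves only finitely many atoms, that is, if it realizes the trivial group.

**3 Corollary.** *(i) For infinite $\theta\le\lambda\le2^\theta$, there is an almost rigid atomic algebra of size $\lambda$ with $\theta$ atoms if and only if $\lambda\ge\mathfrak s_{pair}(\theta)$.*

*(ii) There is a Boolean algebra of size $\lambda$ with exactly $\aleph_0$ automorphisms if and only if $\lambda\ge\mathfrak s_{pair}$.*

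**Proof.** Part (i) is contained in Theorem 1(ii). For existence in (ii), take an almost rigid algebra of size $\mathfrak s_{pair}$ with $\aleph_0$ atoms. Multiply it by a rigid atomless algebra of size $\lambda$, given by Theorem 2 with $G=1$.

Conversely, let $|Aut(B)|=\aleph_0$. If $B$ had only finitely many atoms, some automorphism $g$ would move a nonzero atomless element $a$ to a disjoint one. The automorphisms $\sigma(g,c)$, $c\le a$, are distinct, so $B\restriction a$ would be countable. But a countable atomless algebra has $2^{\aleph_0}$ automorphisms. So $B$ has infinitely many atoms.

If $|B|<\mathfrak s_{pair}$, consider the traces of $B$ on a countably infinite set of atoms. They yield infinitely many disjoint pairs of atoms, of which each element of $B$ splits only finitely many. Applying $(\dagger)$ to all subsequences of the corresponding transpositions gives $2^{\aleph_0}$ automorphisms, a contradiction. ∎

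We can now say exactly when the theorem of [HS] needs forcing.

**4 Conclusion.** *Let $\kappa=\kappa^{<\kappa}$. The conclusion of [HS, Theorem 1] holds without forcing, for all inverse systems allowed there, if and only if $\kappa>\aleph_0$ or $\mathfrak s_{pair}=\aleph_1$.*

**Proof.** Put $\theta=\kappa+|I|$ and $\lambda=\kappa^++|I|$. Every countable subset of $I\times\kappa$ lies in one of the sets $\{s:s\le t\}\times\kappa$, and these have size $\kappa$. Hence
$$\mathfrak s_{pair}(\theta)\le|I|\cdot\mathfrak s_{pair}(\kappa).$$
If $\kappa>\aleph_0$, then $\mathfrak s_{pair}(\kappa)\le\kappa^{\aleph_0}=\kappa$. So under either assumption $\mathfrak s_{pair}(\theta)\le\lambda$, and parts (ii) and (iv) of Theorem 1 apply.

If $\kappa=\aleph_0$ and $\mathfrak s_{pair}>\aleph_1$, then by Corollary 3 the conclusion fails for the system consisting of one trivial group. ∎

Adding $\aleph_1$ Cohen reals makes $\mathfrak s_{pair}=\aleph_1$, and by the ccc it keeps $I$ $\aleph_1$-directed. So the remaining case of [HS, Theorem 1] also follows from Theorem 1.

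We return to the number of automorphisms. Its connection with trees is studied for general structures in [STV], and our passage from a tree to a group follows [HS, Corollary 4].

**5 Conclusion.** *Let $\aleph_1\le\lambda\le\mu$.*

*(i) If $\lambda^{\aleph_0}=\lambda$, then some atomic Boolean algebra of size $\lambda$ has exactly $\mu$ automorphisms if and only if some first-order structure of size $\lambda$ does.*

*(ii) Suppose a tree of size $\le\lambda$, whose height has uncountable cofinality, has exactly $\mu$ cofinal branches. Then some ccc atomless Boolean algebra of size $\lambda$ has exactly $\mu$ automorphisms. If $\mathfrak s_{pair}(\lambda)\le\lambda$, so does some atomic algebra of size $\lambda$.*

**Proof.** Automorphism groups are closed, so (i) follows from parts (iii) and (iv) of Theorem 1 with $\theta=\lambda$.

For (ii), let $G_\alpha$ be the vector space over the two-element field whose basis is the $\alpha$-th level. The tree order induces the maps of an $\aleph_1$-directed system. Along an element of the limit $G^*$, the finite supports are nondecreasing in size, so their size is eventually constant. Hence the cofinal branches form a basis of $G^*$, and $|G^*|=\mu$.

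Countably many nonzero elements of $G^*$ are all nonzero at some common level. So the translation action of $G^*$ on the disjoint union of the $G_\alpha$ has no null sequences. Now apply Theorem 2, and parts (ii) and (iv) of Theorem 1. ∎

In particular, any tree of size and height $\omega_1$ with exactly $\aleph_\omega$ cofinal branches already yields an algebra as in Roitman's question. The levels need not be countable, and no further forcing is used.

**6 Remark.** The hypothesis $\mathfrak s_{pair}(\lambda)\le\lambda$ holds unless $\nu\le\lambda<2^\nu$ for a strong limit cardinal $\nu$ of countable cofinality, where $\nu=\aleph_0$ is allowed.

To see this, note that $\mathfrak s_{pair}(2^\rho)\le\rho^{\aleph_0}$ for infinite $\rho$. This is witnessed by the sets $\{x\in2^\rho:x\restriction u\in D\}$ with $u\subseteq\rho$ and $D\subseteq2^u$ countable. Now suppose $\lambda^{\aleph_0}>\lambda$, and let $\nu\le\lambda$ be the least infinite cardinal with $\nu^{\aleph_0}>\lambda$. Then $cf(\nu)=\aleph_0$ and $\lambda<2^\nu$. If $\nu$ is not a strong limit, some infinite $\rho<\nu$ has $2^\rho\ge\nu^{\aleph_0}>\lambda$. It follows that $\mathfrak s_{pair}(\lambda)\le\rho^{\aleph_0}\le\lambda$.

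We leave open whether Conclusion 5(i) holds for every uncountable $\lambda$ once the algebra is not required to be atomic.
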